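\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Tc}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Uniqueness for the 2-D Euler equations with Lipschitz vorticity on convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that on every convex polygon a Lipschitz initial vorticity determines, for a short time, a unique weak solution of the Euler equations with bounded vorticity. Obtuse angles are allowed, and nothing is assumed on the sign or the support of the data. Uniqueness holds for all times if the obtuse angles are at least $3\pi/4$, or if they are equal and larger than $5\pi/8$. It also holds for all times, whatever the angles, if the initial vorticity is $C^{1,1}$ and constant on the boundary. The proof pushes the velocity forward by a conformal map followed by an anisotropic change of variables, and compares Lagrangian trajectories in the new coordinates.
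\end{abstract}

\section{Introduction}

Let a perfect incompressible fluid fill a bounded domain $\Omega\subset\R^2$. Its velocity $u$ and its pressure $p$ obey
\begin{equation}\label{E}
\pa_tu+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u\cdot n|_{\pa\Omega}=0,\qquad u(0,\cdot)=u_0,
\end{equation}
and the vorticity $\omega=\operatorname{curl}u$ is carried by the fluid:
\[
\pa_t\omega+u\cdot\nabla\omega=0,\qquad \omega(0,\cdot)=\omega_0 .
\]
By a \emph{weak solution} we mean a distributional solution of \eqref{E} with $u\in L^\infty(\R_+;L^2(\Omega))$ and $\omega\in L^\infty(\R_+\times\Omega)$.

On smooth domains, well-posedness goes back to Wolibner \cite{W} for regular data and to Yudovich \cite{Y} for bounded vorticity. Weak solutions exist on convex domains \cite{Ta} and on much rougher ones \cite{GL}, but their uniqueness is more delicate. It was obtained for the angles $\pi/m$ by Bardos, Di Plinio and Temam \cite{BDT}, and for all angles $\theta\le\pi/2$ by Lacave, Miot and Wang \cite{LMW} and by Di Plinio and Temam \cite{DT}. Agrawal and Nahmod \cite{AN2} reached a class of domains without corners that contains the $C^{1,\alpha}$ domains with $\alpha>1/2$.

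At an obtuse corner the velocity is not log-Lipschitz, and the known theorems keep the variations of the vorticity away from the corner. Lacave \cite{L}, Lacave and Zlato\v s \cite{LZ}, and Han and Zlato\v s \cite{HZ} assume that $\omega_0$ is constant near the boundary. Agrawal and Nahmod \cite{AN1} treat a nonnegative vorticity supported on one side of the bisector, which then moves away from the vertex. Regularity questions on domains with corners are studied in \cite{IMY,Ch,Sob}. To our knowledge, the literature leaves uniqueness open for general $\omega_0\in C^\infty(\overline\Omega)$ on a polygon with an obtuse angle, even for a short time.

{\it Our aim is to prove uniqueness for regular data of arbitrary sign, on the following domains:}
\begin{description}
\item[(H)] $\Omega$ is an open convex polygon, with vertices $V=\{x_1,\dots,x_N\}$ and angles $\theta_k\in(0,\pi)$, at least one of which is larger than $\pi/2$.
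\end{description}

\begin{theorem}\label{thm:local}
Let $\Omega$ satisfy (H) and let $\omega_0$ be Lipschitz. There is $T>0$, depending only on $\Omega$ and $\|\omega_0\|_{W^{1,\infty}}$, such that all weak solutions with initial vorticity $\omega_0$ coincide on $[0,T]$.
\end{theorem}

For the global result, we say that a measurable function $\omega_0$ has a \emph{Lipschitz trace} if $|\omega_0-g_0|\le L\dist(\cdot,\pa\Omega)$ for some Lipschitz function $g_0$ and some $L\geq0$. This requires no regularity inside $\Omega$.

\begin{theorem}\label{thm:global}
Let $\Omega$ satisfy (H). The weak solution with initial vorticity $\omega_0$ is unique for all times in each of the following cases.
\begin{enumerate}
\item[(a)] Every obtuse angle is at least $3\pi/4$, and $\omega_0$ has a Lipschitz trace.
\item[(b)] The obtuse angles are equal and larger than $5\pi/8$, and $\omega_0$ is Lipschitz.
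\item[(c)] The angles are arbitrary, and $|\omega_0-c|\le L\dist(\cdot,V)\dist(\cdot,\pa\Omega)$ for some constants $c$ and $L$.
\end{enumerate}
\end{theorem}

Cases (a) and (b) include the regular polygons with at least six sides. Case (c) includes every $\omega_0\in C^{1,1}(\overline\Omega)$ that is constant on $\pa\Omega$, because the gradient of such a function vanishes at the vertices. It extends the uniqueness theorem of \cite{LZ}, on polygons, to data that are constant only on the boundary. For the remaining angles and non-constant boundary values we obtain only the short-time result. We do not know whether the thresholds $3\pi/4$ and $5\pi/8$ are sharp.

\medskip

Let us describe the difficulty and the method. Near a vertex of angle $\theta\in(\pi/2,\pi)$, put $\beta=2\theta/\pi-1$ and use the conformal coordinate $w=\xi+i\eta$ that opens the corner onto a half-plane. The stream function contains a term $a(t)\eta$. It drives boundary particles through the vertex in finite time, and a particle passing at height $\eta$ gains on them a lead of order $\eta^\beta$. The flow is therefore not Lipschitz. Moreover, if $a(t)$ changes sign, the same particle may cross the corner many times.

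We start from the idea of \cite{LMW}: one does not estimate $u$, but its push-forward by a map adapted to the corner, and one then runs the Lagrangian argument of Marchioro and Pulvirenti \cite{MP}. For an obtuse angle the conformal map is not enough. We compose it with $w\mapsto(\tau,\eta^\beta)$, where $\tau$ is the primitive in $\xi$ of the conformal factor. Such a primitive was introduced in \cite{AN2}, where it gives a bi-Lipschitz map. Norms that weight the normal direction by a power of the height were used for the generalized SQG equation in \cite{Z,JKY}. In our coordinates the singular term is a uniform translation, so the sign of $a(t)$ plays no role.

The price is that the normal velocity is now multiplied by $\eta^{\beta-1}$. We show that the Biot-Savart law absorbs this weight if the vorticity is Lipschitz in the new coordinates up to an error $O(\eta^{1-\beta})$. The direct estimate of that regularity is quadratic, and gives Theorem~\ref{thm:local}. For large times, we first prove that the error is always $O(\eta^\beta)$, which suffices if $\beta\ge1/2$. We then show that an error $O(\eta^s)$ improves to $O(\eta^{\beta/(1-s)})$, which suffices if $\beta>1/4$.

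\medskip

Section~\ref{s2} introduces the coordinates and the kernel estimates. Section~\ref{s3} contains the two main estimates on the push-forward of the velocity. The theorems are proved in Section~\ref{s4}. The proof of the first main estimate is postponed to Section~\ref{s5}.

\medskip

\textbf{Notations.} We set $\nu_k=\pi/\theta_k$. At the obtuse vertices we set $\beta_k=2/\nu_k-1\in(0,1)$, and $\beta_*=\min\beta_k$. The function $h(r)=r(1+|\ln r|)$ is increasing. When a pair of points is under discussion, primes refer to the second point and $[f]$ is the difference of the two values of $f$. The constants in $\lesssim$ and $\approx$ may depend on $\Omega$, on the charts and on the exponents; in Section~\ref{s4} they may also depend on $\omega_0$, $T$ and $\delta$. We often use Osgood's lemma: if $E\geq0$ is bounded and $|\dot E|\le Ch(E)$ on $[0,T]$, then $E(t')\lesssim E(t)^{\exp(-CT)}$ for $t,t'\in[0,T]$.

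\section{Conformal Charts and Biot-Savart Law}\label{s2}

\subsection{Conformal charts}

We identify $\R^2$ with $\mathbb C$. After a dilation, the discs $B(x_k,100)$ are disjoint and meet $\Omega$ in exact sectors. If $z,z'$ lie in a closed sector with vertex $0$ and opening $\theta\le\pi$, and $0<p\theta\le\pi$, then
\begin{equation}\label{power}
|z^p-z'^p|\approx|z-z'|(|z|+|z'|)^{p-1}.
\end{equation}
Indeed, we may take $|z|+|z'|=1$, and the power is injective on the sector, with a nonzero derivative away from $0$.

Let $\Tc$ be a Riemann map from $\Omega$ onto the unit disk. It is a homeomorphism of the closures. By Schwarz reflection it extends conformally across the open edges, and near $x_k$ it is a conformal function of $(x-x_k)^{\nu_k}$. We define a height and an isotropic distance by
\[
H=1-|\Tc|^2,\qquad \varrho(x,x')=|x-x'|\max_{\theta_k>\pi/2}\big(|x-x_k|+|x'-x_k|\big)^{1-\nu_k}.
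\]

Write $w=\xi+i\eta$ and $B_j=\{|w|<j,\ \eta>0\}$. A \emph{chart} is a conformal map $w\mapsto x$ from $B_{20}$ into $\Omega$, together with an exponent $\beta$, of one of the two types below. We put $J=|dx/dw|^2$ and identify $B_j$ with its image.
\begin{itemize}
\item The \emph{corner chart} at an obtuse vertex $x_k$ is $x=\nu w^{1/\nu}$, up to a rigid motion, with $\nu=\nu_k$. Its exponent is $\beta=\beta_k$, and $J=|w|^{\beta-1}$.
\item An \emph{edge chart} is a similarity onto a half-disc whose diameter lies inside an edge. Its exponent is $\beta=\beta_*$, and $J$ is constant.
\end{itemize}
In a chart we set
\[
\tau=\int_0^\xi J(s,\eta)\,ds,\qquad \sigma=\eta^\beta,\qquad d(w,w')=\big|[(\tau,\sigma)]\big|,\qquad A=\eta^{1-\beta}\pa_\eta\tau .
\]

\begin{lemma}\label{lem:chart}
In every chart, for $w,w'\in B_{16}$,
\begin{gather}
d\approx\varrho+|[\sigma]|\approx\varrho+|[H^\beta]|,\qquad H\approx\eta,\label{dequiv}\\
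|[x]|+|[w]|\lesssim\varrho\lesssim d\lesssim|[w]|^\beta\lesssim|[x]|^\beta,\qquad \eta\lesssim\dist(x,\pa\Omega)\lesssim\eta^{(1+\beta)/2}.\label{compare}
\end{gather}
In an edge chart, $\varrho\approx|[w]|$ and $A=0$. In a corner chart,
\begin{equation}\label{rho}
\varrho\approx|[w]|(|w|+|w'|)^{\beta-1}\approx|[w^\be{}]|,
\end{equation}
and $A$ is homogeneous of degree $0$ and Lipschitz on the closed unit half-circle.
\end{lemma}

\begin{proof}
The function $H$ is smooth in $w$ up to $\eta=0$, where it vanishes to first order. Hence $H/\eta$ is smooth and positive. Together with $|[w]|\lesssim\varrho$, this gives the statements on $H$. The other statements are immediate in an edge chart.

In a corner chart, \eqref{rho} follows from \eqref{power}. For $\xi>0$ we have $\tau=P-c_\beta\sigma$, where
\[
P=\frac{\xi^\beta}{\beta}+\int_\xi^\infty\big(s^{\beta-1}-(s^2+\eta^2)^{\frac{\beta-1}2}\big)ds,\qquad
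c_\beta=\int_0^\infty\big(s^{\beta-1}-(s^2+1)^{\frac{\beta-1}2}\big)ds .
\]
The function $P$ is smooth on $\{\xi>0\}$ and even in $\eta$, and $\pa_\xi P=J>0$. So $A=\eta^{1-\beta}\pa_\eta P-\beta c_\beta$ is $C^1$ up to the edge. The other edge is symmetric, since $\tau$ is odd in $\xi$.

It remains to compare $d$ with $|[w^\beta]|+|[\sigma]|$. Both are continuous on the closed half-plane, homogeneous of degree $\beta$, and positive off the diagonal. It is therefore enough to consider two points close to a given point of the unit half-circle. If that point has $\eta>0$, then $(\tau,\sigma)$ is a local diffeomorphism. If it is $w=1$, then $|[\eta]|\lesssim|[\sigma]|$ gives $d\approx|[P]|+|[\sigma]|\approx|[w]|+|[\sigma]|$, and $w=-1$ is similar. Finally, \eqref{compare} follows from \eqref{power}, \eqref{dequiv}, \eqref{rho} and $\dist(x,\pa\Omega)\approx|w|^{1/\nu-1}\eta$.
\end{proof}

\subsection{Biot-Savart law}

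For $f\in L^\infty(\Omega)$ let $\psi_f$ solve $\Delta\psi_f=f$ with $\psi_f=0$ on $\pa\Omega$, and let $u_f=\nabla^\perp\psi_f=(-\pa_2\psi_f,\pa_1\psi_f)$. A weak solution satisfies $u(t)=u_{\omega(t)}$.

\begin{lemma}\label{lem:BS}
Let $|f|\le1$. Then $|u_f|\lesssim1$. For each $\delta>0$, we have $|[u_f]|\le C_\delta h(|[x]|)$ at points whose distance to the obtuse vertices is at least $\delta$. If $\Phi$ is a measure-preserving bijection of $\Omega$ with $|\Phi x-x|\le\e$, then
\begin{equation}\label{displace}
|u_{f\circ\Phi^{-1}}-u_f|\lesssim h(\e)\quad\text{on }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
The local form of $\Tc$ and \eqref{power} give $|\Tc'(x)|\,|x-y|\lesssim|\Tc(x)-\Tc(y)|$ on $\Omega\times\Omega$. They also give $|\Tc''(x)|\,|x-y|^2\lesssim|\Tc(x)-\Tc(y)|$ when $x$ stays away from the obtuse vertices, since $\nu_k\ge2$ at the other ones. The Green function is
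\[
G(x,y)=\frac1{2\pi}\ln\frac{|\Tc(x)-\Tc(y)|}{|1-\Tc(x)\overline{\Tc(y)}|},
\]
and the denominator is larger than the numerator. Hence $|\nabla_xG|\lesssim|x-y|^{-1}$ and $|\nabla_x\nabla_yG|\lesssim|x-y|^{-2}$. Likewise $|\nabla_x^2G|\lesssim|x-y|^{-2}$ when $x$ stays away from the obtuse vertices.

The bound on $u_f$ follows. The left side of \eqref{displace} is at most $\int|\nabla_xG(x,\Phi y)-\nabla_xG(x,y)|\,dy$. The region $|y-x|\le2\e$ contributes $O(\e)$, because $\Phi$ preserves the measure. On the rest, the integrand is $O(\e|x-y|^{-2})$, because $\Omega$ is convex. The log-Lipschitz bound follows from the same splitting at $|y-x|=2|[x]|$.
\end{proof}

We also need the Green function $G_+(w,v)=\frac1{2\pi}\ln(|w-v|/|w-\bar v|)$ of the half-plane and its tangential derivative
\begin{equation}\label{kdef}
k(w,v)=\pa_\xi G_+=\frac2\pi\,\frac{(\xi-v_1)\,\eta\,v_2}{|w-v|^2|w-\bar v|^2}.
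\end{equation}
With $r=|w-v|$ we have $|w-\bar v|\approx\eta+r\ge v_2$. Therefore
\begin{equation}\label{kernel}
|\nabla G_+|\lesssim\frac1r,\qquad|\nabla^2G_+|\lesssim\frac1{r^2},\qquad|k|\lesssim\frac{\eta}{r(\eta+r)},\qquad|\pa_\xi k|+|\nabla_vk|\lesssim\frac{\eta}{r^2(\eta+r)} .
\end{equation}

\section{Lipschitz and log-Lipschitz bounds for the push-forward}\label{s3}

Fix a chart. Let $\Psi(w)=\psi_f(x)$ and $b=\nabla_w^\perp\Psi$, so that $\Delta_w\Psi=Jf$. A particle moving with velocity $u_f$ satisfies $J\dot w=b$. Hence $\frac d{dt}(\tau,\sigma)=U_f$, where
\begin{equation}\label{U}
U_f=(b_1+Aq,\ \beta q),\qquad q=\eta^{\beta-1}J^{-1}\pa_\xi\Psi .
\end{equation}
The map $f\mapsto U_f$ is linear.

\begin{proposition}\label{prop:U}
Let $|f|\le1$ on $\Omega$ and $U=U_f$. The following estimates hold for $w,w'\in B_4$.
\begin{enumerate}
\item[(i)] $|U|\lesssim1$, $|q|\lesssim h(\sigma)$ and $|[U]|\lesssim h(d+\sigma+\sigma')$. In a corner chart, $|q|\lesssim|w|^\beta$.
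\item[(ii)] If $|[f]|\le(|[w]|+\eta+\eta')^\gamma$ on $B_8$, with $0<\gamma<1$, then $|q|\lesssim\sigma$ and $|[U]|\lesssim d+\sigma+\sigma'$.
\item[(iii)] If $|[f]|\le d$ on $B_8$, then $|[U]|\lesssim d$.
\item[(iv)] If $|f|\le\eta^s$ on $B_8$, with $0<s<1-\beta$, then $|[U]|\lesssim d+(\eta+\eta')^{\beta/(1-s)}$.
\item[(v)] If $|f|\le\eta^{1-\beta}$ on $B_8$, then $|[U]|\lesssim h(d)$.
\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{s5}. The second estimate is the counterpart of \eqref{displace} for the push-forward. Note that its assumption on the displacement is only isotropic.

\begin{proposition}\label{prop:disp}
Let $|f|\le1$ on $\Omega$ and $|f|\le\eta^{1-\beta}$ on $B_7$. Let $\Phi$ be a measure-preserving bijection of $\Omega$ with $\varrho(\Phi x,x)\le\e$ for all $x$. If $\e$ is small enough, depending only on $\Omega$ and the chart, then
\[
|U_{f\circ\Phi^{-1}}-U_f|\lesssim h(\e)\quad\text{on }B_4 .
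\]
\end{proposition}

\begin{proof}
Let $\Psi$ and $q$ correspond to $f\circ\Phi^{-1}-f$. The map $\Phi$ preserves $d\mu=J\,dv$. Set
\[
\Psi_0(w)=\int_{B_7}\big(G_+(w,\Phi v)-G_+(w,v)\big)f(v)\,d\mu(v).
\]
Fix $w\in B_6$. Put $\ell=|w|$ in a corner chart and $\ell=1$ in an edge chart, and let $m(r)=r(\ell+r)^{\beta-1}$. This function is increasing, and for $0<\lambda\le1$
\begin{equation}\label{m}
m(\lambda r)\le\lambda^\beta m(r),\qquad m(r)\le r^\beta,\qquad \mu\{v\in B_8:|v-w|<r\}\lesssim r\,m(r).
\end{equation}
For $v\in B_7$ write $r=|v-w|$ and $t=|\Phi v-v|$. By Lemma~\ref{lem:chart}, $t(\ell+r+t)^{\beta-1}\lesssim\e$, and the left side increases with $t$. Define $r_0$ by $m(r_0)=C_1\e$, with a large constant $C_1$. Then $t\le\frac12\max(r,r_0)$, and for $r\ge r_0$ we get $t\lesssim\e r/m(r)$. Also $\e^{1/\beta}\lesssim r_0\lesssim\e$.

\emph{The full gradient.} If $r<r_0$, then $v$ and $\Phi v$ both lie within $2r_0$ of $w$. By \eqref{kernel} and \eqref{m}, these $v$ contribute to $|\nabla\Psi_0(w)|$ at most
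\[
C\int_{|v-w|<2r_0}\frac{d\mu}{|v-w|}\lesssim\sum_{j\ge0}m(2^{1-j}r_0)\lesssim\e .
\]
If $r\ge r_0$, the integrand is $O(t/r^2)$, so each dyadic annulus contributes $O(\e)$. There are $O(1+|\ln\e|)$ annuli. Thus $|\nabla\Psi_0|\lesssim h(\e)$ on $B_6$.

The function $\Psi-\Psi_0$ is harmonic in $B_6$ and vanishes on $\eta=0$. It is $O(h(\e))$, by \eqref{displace} and the last bound. By reflection, its gradient is $O(h(\e))$ and its $\xi$-derivative is $O(\eta h(\e))$ on $B_4$. Since $A$ and $1/J$ are bounded, it only remains to estimate the contribution of $\Psi_0$ to $q$.

\emph{The normal component.} Let $w\in B_4$. If $r_0>\ell$, we are in a corner chart and $|w|^\beta\lesssim m(r_0)\lesssim\e$. Then Proposition~\ref{prop:U}(i) gives $|q|\lesssim\e$ directly. Assume now $r_0\le\ell$, so that $r_0\ell^{\beta-1}\lesssim\e$. We claim that $|\pa_\xi\Psi_0(w)|\lesssim\eta^{1-\beta}h(\e)$.

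We have $|f(v)|\le(\eta+r)^{1-\beta}$. For $r\ge r_0$, \eqref{kernel} yields
\[
|k(w,\Phi v)-k(w,v)|\,|f(v)|\lesssim\frac{t\,\eta}{r^2(\eta+r)^\beta}\le\eta^{1-\beta}\frac t{r^2},
\]
which is integrated as before. For $r<r_0$, let $\tilde v$ be either $v$ or $\Phi v$, and $\tilde r=|\tilde v-w|<2r_0$. Then
\[
|k(w,\tilde v)|\,|f(v)|\lesssim\frac{\eta(\eta+r_0)^{1-\beta}}{\tilde r(\eta+\tilde r)}\lesssim\frac{\eta^{1-\beta}}{\tilde r}\Big(\frac{r_0}{\tilde r}\Big)^{1-\beta}.
\]
By \eqref{m}, the $\mu$-integral of the right side over $\tilde r<2r_0$ is $O(\eta^{1-\beta}r_0\ell^{\beta-1})$. This proves the claim, and \eqref{U} concludes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:local} and \ref{thm:global}}\label{s4}

\subsection{The Lagrangian flow}

We use the following result of Lacave and Zlato\v s \cite[Theorem 1.1]{LZ}, valid when all angles are less than $\pi$ (see \cite{HZ} for general convex domains). \emph{For every weak solution, the trajectories of $u$ starting in $\Omega$ never reach $\pa\Omega$. They define measure-preserving homeomorphisms $X_t$ of $\Omega$, and $\omega(t)=\omega_0\circ X_t^{-1}$.} We choose a representative of $\omega_0$ that satisfies our assumptions at every point, and define $\omega(t,x)$ everywhere by this formula.

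Fix a weak solution and $T>0$. By Lemma~\ref{lem:BS}, particles move with bounded speed. Near a non-obtuse vertex, $u$ is log-Lipschitz and tangent to both edges, so it vanishes at the vertex. Let $r_a(x)$ be the distance to the non-obtuse vertices ($r_a=\infty$ if there are none), and let $\Omega_\delta=\{x\in\Omega:r_a(x)\ge\delta\}$. Osgood's lemma shows that a trajectory which meets $\Omega_\delta$ during $[0,T]$ stays in $\Omega_{\delta'}$ on $[0,T]$, for some $\delta'>0$ depending on $\delta$ and $T$.

\begin{lemma}\label{lem:lip}
Let $\omega_0$ be Lipschitz and $t\le T$. If a trajectory $Y$ stays at distance at least $\delta$ from all the vertices on $[0,t]$, then $|\omega(t,Y(t))-\omega(t,x')|\lesssim|Y(t)-x'|$ for all $x'\in\Omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:BS} and Osgood's lemma there is $r>0$ with the following property. For each $s\le t$, the trajectories passing through $B(Y(s),r)$ at time $s$ stay within $\delta/2$ of $Y$ on $[0,s]$, and depend in a H\"older way on their position at time $s$. So $\omega(s)$ is uniformly H\"older on $B(Y(s),r)\cap\Omega$. By the Schauder estimates, in the interior or at a flat boundary \cite{GT}, $u(s)$ is uniformly Lipschitz on $B(Y(s),r/2)\cap\Omega$. Gronwall's lemma now gives the result for $x'$ close to $Y(t)$. For other $x'$ it is trivial.
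\end{proof}

Next we follow the oscillation of the vorticity near the boundary. Put
\[
e(x,x')=|x-x'|+\dist(x,\pa\Omega)+\dist(x',\pa\Omega).
\]
If $\omega_0$ has a Lipschitz trace, then $|[\omega_0]|\lesssim e$. This holds in all three cases of Theorem~\ref{thm:global}.

\begin{lemma}\label{lem:holder}
If $\omega_0$ has a Lipschitz trace, there is $\gamma>0$ such that $|[\omega(t)]|\lesssim e^\gamma$ for $t\le T$.
\end{lemma}

\begin{proof}
Cut $[0,t]$ into a bounded number of short steps. It suffices to bound the value of $e$ for two particles at the beginning of a step by a constant times a power of its value at the end. We may assume that the particles are close at the end. During the step, they then either both stay in the set $B_4$ of a corner chart, or both stay outside the sets $B_1$ of all corner charts.

In the first case, $E=d+\sigma+\sigma'$ satisfies $|\dot E|\lesssim h(E)$ by Proposition~\ref{prop:U}(i), and $e\lesssim E\lesssim e^\beta$ by \eqref{compare}. In the second case, $u$ is log-Lipschitz and tangent to the boundary, so $|\dot e|\lesssim h(e)$. Osgood's lemma applies in both cases.
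\end{proof}

The exponent $\gamma$ deteriorates with $T$, but it can be improved to one that does not. We use McShane's formula \cite{McS}. If $\mathsf d$ is a metric, $r\geq 0$, and $|[f]|\le C(\mathsf d+r+r')$, then the function $g(w)=\inf_{w'}\big(f(w')+C\mathsf d(w,w')+Cr(w')\big)$ satisfies
\begin{equation}\label{mcshane}
|[g]|\le C\mathsf d,\qquad |f-g|\le Cr .
\end{equation}
For $\beta_*\le s<1$ put $D_s=\varrho+|[H^{\beta_*}]|+H^s+H'^s$. We say that $(P_s)$ holds if, for every $\delta>0$, we have $|[\omega(t)]|\lesssim D_s$ on $\Omega_\delta$, uniformly for $t\le T$.

\begin{proposition}\label{prop:trace}
Let $\omega_0$ have a Lipschitz trace.
\begin{enumerate}
\item[(i)] If $Y$ is a trajectory, $t\le T$ and $Y(t)\in\Omega_\delta$, then $H(Y(0))\approx H(Y(t))$.
\item[(ii)] Property $(P_{\beta_*})$ holds.
\item[(iii)] Suppose that all obtuse angles are equal, so that every chart has exponent $\beta=\beta_*$, and that $\omega_0$ is Lipschitz. If $\beta\le s<1-\beta$, then $(P_s)$ implies $(P_{s'})$ with $s'=\beta/(1-s)$.
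\end{enumerate}
\end{proposition}

\begin{proof}
Consider two trajectories that lie in $\Omega_\delta$ at time $t$, hence in $\Omega_{\delta'}$ on $[0,t]$. By compactness, there are finitely many charts and $c>0$ such that any subset of $\Omega_{\delta'}$ of diameter at most $c$ lies either in the set $B_4$ of one of these charts, or at distance at least $c$ from $\pa\Omega$. Cut $[0,t]$ into a bounded number of steps during which no particle moves more than $c/3$.

We compare $H$ and $D_s$ at the two ends of a step. These quantities are bounded. We have $H\approx1$ away from the boundary, and $D_s\gtrsim1$ if the particles are more than $c/3$ apart or are away from the boundary. So we may assume that both particles stay in the set $B_4$ of one chart.

By Lemma~\ref{lem:holder} and \eqref{compare}, Proposition~\ref{prop:U}(ii) applies to a multiple of $\omega(t)$. It gives $|\dot\sigma|\lesssim\sigma$, which proves (i). It also gives $|\dot E|\lesssim E$ for $E=d+\sigma+\sigma'$. Since the exponent of the chart is at least $\beta_*$, \eqref{dequiv} shows that $D_{\beta_*}\approx E+\eta^{\beta_*}+\eta'^{\beta_*}$. Thus the value of $D_{\beta_*}$ at time $0$ is at most a constant times its value at time $t$. By \eqref{compare}, $|[\omega_0]|\lesssim e\lesssim D_{\beta_*}$ on $\Omega_{\delta'}$. This proves (ii).

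In the situation of (iii), $D_s\approx d+\eta^s+\eta'^s$ in every chart. By $(P_s)$ and \eqref{mcshane}, $\omega(t)=g+R$ on $B_8$, with $|[g]|\lesssim d$ and $|R|\lesssim\eta^s$. Apply Proposition~\ref{prop:U}(iii) to $g1_{B_8}$, and Proposition~\ref{prop:U}(iv) to $\omega(t)-g1_{B_8}$. We get
\[
|\dot d|\lesssim d+\eta^{s'}+\eta'^{s'} .
\]
The heights change only by bounded factors. So the value of $D_{s'}$ at time $0$ is at most a constant times its value at time $t$. Finally, $|[\omega_0]|\lesssim|[x]|\lesssim D_{s'}$.
\end{proof}

\subsection{Comparison of two flows}

\begin{proposition}\label{prop:unique}
Let $\mathcal F$ be a finite family of charts that contains all the corner charts, and contains edge charts only if all obtuse angles are equal. Let $O$ be the union of the sets $B_2$ of these charts. Suppose that a weak solution $\omega_1$ has, for each $t\le T$ and each chart of $\mathcal F$, a decomposition $\omega_1(t)=g+R$ on $B_8$ with
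\begin{equation}\label{crit}
|R|\le M\eta^{1-\beta},\qquad |[g]|\le Md,\qquad |[g]|\le M|[w]|\ \text{ if }w,w'\notin O,
\end{equation}
where $M$ is a constant. Then every weak solution $\omega_2$ with the same initial vorticity equals $\omega_1$ on $[0,T]$.
\end{proposition}

\begin{proof}
We prove that the flows $X_1,X_2$ agree on an interval $[0,t_0]$ whose length depends only on $\Omega$, $\mathcal F$ and $\|\omega_0\|_{L^\infty}$. The argument can then be repeated.

If $a\in\Omega$ lies in the set $B_3$ of a chart of $\mathcal F$, choose one such chart and put $E_a(t)=d(X_1(t,a),X_2(t,a))$. We call $a$ a label of the first kind. Otherwise put $E_a(t)=|X_1(t,a)-X_2(t,a)|$. For small $t_0$, labels of the first kind stay in $B_4$ under both flows, the others stay outside $O$, and $\e(t)=\sup_aE_a(t)$ is small.

Let $\Phi=X_2(t)\circ X_1(t)^{-1}$, so that $\omega_2(t)=\omega_1(t)\circ\Phi^{-1}$. By \eqref{compare}, and since $\varrho\approx|[x]|$ outside $O$,
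\begin{equation}\label{Phi}
|\Phi x-x|\lesssim\varrho(\Phi x,x)\lesssim\e\quad\text{for all }x\in\Omega .
\end{equation}
For labels of the second kind, Lemma~\ref{lem:BS} gives $|\dot E_a|\lesssim h(\e)$. For a label of the first kind, we have in its chart
\[
|\dot E_a|\le|U_{\omega_1}(X_1)-U_{\omega_1}(X_2)|+|(U_{\omega_1}-U_{\omega_2})(X_2)| .
\]
The first term is $O(h(\e))$, by Proposition~\ref{prop:U}(iii) applied to $g1_{B_8}$ and Proposition~\ref{prop:U}(v) applied to $\omega_1-g1_{B_8}$.

For the second term, take a smooth function $\chi(w)$ equal to $1$ on $B_7$ and to $0$ outside $B_{15/2}$. Write $\omega_1=\chi g+f$. Since $f=R$ on $B_7$, Proposition~\ref{prop:disp} and \eqref{Phi} give $|U_{f\circ\Phi^{-1}}-U_f|\lesssim h(\e)$ on $B_4$. We claim that
\begin{equation}\label{good}
|(\chi g)(\Phi x)-(\chi g)(x)|\lesssim\e\quad\text{for all }x\in\Omega .
\end{equation}
We may assume that $x$ and $\Phi x$ are in $B_8$. Suppose that $x$ has a label of the first kind. The chart of that label meets the present one, so they have the same exponent. By \eqref{dequiv} their distances $d$ are comparable on the overlap, and the second bound in \eqref{crit} applies. If $x$ has a label of the second kind, then $x,\Phi x\notin O$ and the third bound applies. This proves \eqref{good}. By Proposition~\ref{prop:U}(i), the contribution of $\chi g$ to the second term is $O(\e)$.

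Altogether $\e(t)\lesssim\int_0^th(\e(s))\,ds$. Since $\int_0^1 dr/h(r)=\infty$, we conclude that $\e=0$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take any weak solution and a corner chart. Choose $t_1>0$ so small that the following holds for $t\le t_1$: trajectories lying in $B_1$ at time $t$ stay in $B_4$ on $[0,t]$, and those lying in $B_8\setminus B_1$ stay at a fixed positive distance from the vertices. By Lemma~\ref{lem:lip},
\begin{equation}\label{outer}
|[\omega(t)]|\lesssim|[w]|\quad\text{if }w\in B_8\setminus B_1,\ w'\in B_8 .
\end{equation}
For $0<\e\le1$ define the bounded, lower semicontinuous function
\[
\Lambda(t)=\sup_{w,w'\in B_8}\frac{|\omega(t,w)-\omega(t,w')|}{d(w,w')+\e}.
\]
By \eqref{mcshane}, $\omega(t)=g+R$ on $B_8$ with $|[g]|\le\Lambda d$ and $|R|\le\Lambda\e$. Apply Proposition~\ref{prop:U}(iii) to $\omega(t)-R1_{B_8}$, and the bound on $|U|$ in Proposition~\ref{prop:U}(i) to $R1_{B_8}$. This gives
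\[
|[U_{\omega(t)}]|\lesssim(1+\Lambda)(d+\e)\quad\text{on }B_4 .
\]
Put $I(t)=\int_0^t(1+\Lambda)$. For two particles lying in $B_1$ at time $t$, Gronwall's lemma yields $d(0)+\e\le e^{CI(t)}(d(t)+\e)$. Since $|[\omega_0]|\lesssim d$, we obtain, using \eqref{outer} for the other pairs,
\[
\Lambda(t)\le Ce^{CI(t)},
\]
with $C$ independent of $\e$. Hence $I\le1$ and $\Lambda\le Ce^C$ up to the time $T=\min\big(t_1,(1+Ce^C)^{-1}\big)$.

Letting $\e\to0$ gives $|[\omega(t)]|\lesssim d$ on $B_8$ for $t\le T$. Together with \eqref{outer}, this is \eqref{crit} with $R=0$, for the family of corner charts. Proposition~\ref{prop:unique} concludes the proof.
\end{proof}

\begin{remark}
In particular $\omega(t)$ is H\"older continuous near the obtuse vertices. Its limit at such a vertex changes as boundary particles pass through. It need not agree with the value obtained by regarding the vertex as a particle at rest; compare the loss of continuity discussed in \cite{IMY}.
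\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Fix a weak solution and an arbitrary $T>0$. In each case we verify \eqref{crit}.

\medskip

\textbf{Case (a).} Here $\beta_*\ge1/2$, so $\beta_*\ge1-\beta_k$ for all $k$. Let $\mathcal F$ consist of the corner charts. By $(P_{\beta_*})$ and \eqref{rho}, we have $|[\omega(t)]|\lesssim|[w^\beta]|+\eta^{\beta_*}+\eta'^{\beta_*}$ on $B_8$. Formula \eqref{mcshane} gives $\omega(t)=g+R$ with $|[g]|\lesssim\varrho$ and $|R|\lesssim\eta^{\beta_*}\lesssim\eta^{1-\beta}$. This implies \eqref{crit}.

\medskip

\textbf{Case (c).} In a corner chart, $\dist(x,V)\dist(x,\pa\Omega)\approx|w|^\beta\eta$. Hence $|\omega_0-c|\lesssim H$ on each set $\Omega_{\delta'}$. By Proposition~\ref{prop:trace}(i), $|\omega(t)-c|\lesssim\eta$ in the corner charts. So \eqref{crit} holds for these charts with $g=c$.

\medskip

\textbf{Case (b).} Here $\beta=\beta_*>1/4$. For $\beta\le s<1-\beta$ we have
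\[
\frac\beta{1-s}-s=\frac{\beta-s(1-s)}{1-s}\ge\beta-\frac14>0 .
\]
After finitely many applications of Proposition~\ref{prop:trace}(iii), property $(P_s)$ holds for some $s\ge1-\beta$. By \eqref{mcshane}, in every chart we get $\omega(t)=g+R$ on $B_8$ with $|[g]|\lesssim d$ and $|R|\lesssim\eta^{1-\beta}$. It remains to arrange the third bound in \eqref{crit}. Note that $d\lesssim|[w]|$ as soon as one of the two points stays away from $\pa\Omega$.

If all angles are obtuse, choose $\mathcal F$ so that the flat sides of its sets $B_1$ cover $\pa\Omega$. Then $\Omega\setminus O$ stays away from $\pa\Omega$, and we are done.

Otherwise, choose $\delta$ so small that a trajectory which comes within $6\delta$ of a non-obtuse vertex during $[0,T]$ stays within distance $1$ of it on $[0,T]$. By Lemma~\ref{lem:lip}, $\omega(t)$ is uniformly Lipschitz on $\{\delta\le r_a\le6\delta\}$. Let $\mathcal F$ consist of the corner charts and of finitely many edge charts, with all sets $B_8$ contained in $\{r_a\ge2\delta\}$, such that the flat sides of the sets $B_1$ cover $\pa\Omega\cap\{r_a\ge3\delta\}$. Take a Lipschitz function $\zeta$ equal to $0$ on $\{r_a\le4\delta\}$ and to $1$ on $\{r_a\ge5\delta\}$. Replace $g$ by $\zeta g+(1-\zeta)\omega(t)$ and $R$ by $\zeta R$.

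The first two bounds in \eqref{crit} are preserved. The function $(1-\zeta)\omega(t)$ is Lipschitz on $B_8$, and the points outside $O$ where $\zeta\neq0$ stay away from $\pa\Omega$. So the third bound holds as well.
\end{proof}

\section{Proof of Proposition \ref{prop:U}}\label{s5}

We first treat a flat boundary, and then reach the corner by scaling. Let $\mathcal U\subset\R^2$ be a bounded open set and $K\subset\mathcal U$ a compact set. Let $\phi$ be continuous on $\mathcal U\cap\{y_2\ge0\}$ and zero on $y_2=0$. Assume that $\Delta\phi=F$ in $\mathcal U\cap\{y_2>0\}$, with $|\phi|\le1$ and $|F|\le1$. Put
\[
Q=y_2^{\beta-1}\pa_1\phi,\qquad W=(\nabla\phi,Q),\qquad d_0=|[y]|+|[y_2^\beta]|,\qquad \bar y=\max(y_2,y_2').
\]

\begin{lemma}\label{lem:flat}
The following estimates hold for $y,y'\in K\cap\{y_2>0\}$, with constants that may depend on $K$ and $\mathcal U$.
\begin{enumerate}
\item[(i)] $|\nabla\phi|\lesssim1$, $|[\nabla\phi]|\lesssim h(|[y]|)$ and $|Q|\lesssim h(y_2^\beta)$.
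\item[(ii)] If $|[F]|\le(|[y]|+\bar y)^\gamma$ with $0<\gamma<1$, then $|Q|\lesssim y_2^\beta$ and $|[\nabla\phi]|\lesssim|[y]|+\bar y$.
\item[(iii)] If $|[F]|\le d_0$, then $|[W]|\lesssim d_0$.
\item[(iv)] If $|F|\le\kappa y_2^s$ with $\kappa\le1$ and $0<s<1-\beta$, then $|[W]|\lesssim d_0+\kappa\bar y^\beta(|[y]|+\bar y)^s$.
\item[(v)] If $|F|\le y_2^{1-\beta}$, then $|[W]|\lesssim h(d_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply $F$ by a cutoff that is supported in $\mathcal U$ and equals $1$ near $K$. The assumptions are preserved, up to constants. The difference between $\phi$ and the half-plane potential of the new $F$ is harmonic near $K$ and extends oddly. For this difference $\pa_1\phi/y_2$ is smooth, and all the estimates hold. So we may assume that $\phi=\int G_+(\cdot,v)F(v)\,dv$, where $F$ has bounded support and $y,y'$ range over a bounded set. We write $r=|y-v|$.

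(i) The first two bounds follow from \eqref{kernel} by splitting the integral at $r=2|[y]|$. Since $\pa_1\phi=0$ on the boundary, $|\pa_1\phi|\lesssim h(y_2)$, which gives the third.

(iii) The function $F$ is $C^\beta$, so $|\nabla^2\phi|\lesssim1$ by the Schauder estimates. Hence $|\pa_1\phi|\lesssim y_2$ and $|\pa_2Q|\lesssim y_2^{\beta-1}$. Moreover, $\pa_1\phi$ is the potential of the bounded function $\pa_1F$. By (i), $|\pa_1^2\phi|\lesssim h(y_2)$, so that $|\pa_1Q|\lesssim1$. Integrating these bounds gives $|[W]|\lesssim d_0$.

For the other parts, suppose first that $|F|\le y_2^s$ for some $s\in(0,1)$. Put $p=\pa_1\phi/y_2$ and $\rho=|[y]|+\bar y$. We claim that
\begin{equation}\label{three}
|p|\lesssim1,\qquad|[p]|\lesssim\rho^s,\qquad|[\nabla\phi]|\lesssim\rho .
\end{equation}
By \eqref{kernel}, $|k(y,v)|v_2^s/y_2\lesssim r^{s-2}$. This gives the first bound. It also shows that the region $r<2\rho$ contributes $O(\rho^s)$ to $[p]$. By \eqref{kernel}, that region contributes $O(\rho)$ to $[\nabla\phi]$. If $r\ge2\rho$, then $v_2\lesssim r$. Along the segment from $y$ to $y'$ we have $|\nabla_y(k/y_2)|\lesssim r^{-3}$ by \eqref{kdef}, and $|\nabla^2G_+|\lesssim r^{-2}$. So this region contributes at most $C\rho\int_{r>2\rho}r^{s-3}dv\lesssim\rho^s$ to $[p]$, and at most $C\rho\int_{r\lesssim1}r^{s-2}dv\lesssim\rho$ to $[\nabla\phi]$. This proves \eqref{three}.

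(ii) The assumption implies that $F$ has a $C^\gamma$ trace on the boundary, and differs from it by $O(y_2^\gamma)$. So $F$ is the sum of a $C^\gamma$ function and of a function that is $O(y_2^\gamma)$, both with bounded support. Apply the Schauder estimates to the first and \eqref{three} to the second.

(iv) We have $Q=y_2^\beta p$. By \eqref{three}, $|[W]|\lesssim\kappa\big(\rho+|[y_2^\beta]|+\bar y^\beta\rho^s\big)$. It remains to note that $\bar y\lesssim\bar y^{\beta+s}$.

(v) In view of (i), only $Q$ has to be estimated. Let $s=1-\beta$. By \eqref{kernel},
\[
|k(y,v)|\,v_2^s\lesssim y_2^s/r,\qquad|\pa_{y_1}k(y,v)|\,v_2^s\lesssim y_2^s/r^2 .
\]
If $y_2=y_2'$, splitting at $r=2|[y]|$ gives $|[\pa_1\phi]|\lesssim y_2^sh(|[y]|)$, that is, $|[Q]|\lesssim h(|[y]|)$.

Now let $y_1=y_1'$ and $y_2'<y_2$. If $y_2'\le y_2/2$, then \eqref{three} gives $|[Q]|\lesssim y_2^\beta\lesssim|[y_2^\beta]|$. Otherwise put $t=y_2-y_2'$. By \eqref{three} and (i),
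\[
|[Q]|\lesssim y_2^{\beta-1}\big(t+h(t)\big)\lesssim h(|[y_2^\beta]|),
\]
because $y_2^{\beta-1}t\approx|[y_2^\beta]|\le t^\beta$. A general pair is joined by a horizontal and a vertical segment.
\end{proof}

In an edge chart, Proposition~\ref{prop:U} follows from Lemma~\ref{lem:flat} applied to $\Psi$, with $\mathcal U=B(0,8)$ and $K=\overline{B(0,4)}$. For part (iv) one also uses \eqref{young} below. From now on we work in a corner chart.

\medskip

\noindent\textbf{First step: the singular term.} We claim that
\begin{equation}\label{expansion}
\Psi=a\eta+\widetilde\Psi,\qquad|a|\lesssim1,\qquad|\widetilde\Psi|\lesssim|w|^{1+\beta}\quad\text{on }B_8 .
\end{equation}
The difference between $\Psi$ and $\int_{B_{16}}G_+(w,v)Jf\,dv$ is bounded and harmonic in $B_{16}$, and vanishes on $\eta=0$. By reflection it equals $a'\eta+O(|w|^2)$ on $B_8$, with $|a'|\lesssim1$. For $|v|\ge2|w|$, Taylor's formula gives
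\[
G_+(w,v)+\frac{\eta v_2}{\pi|v|^2}=O\Big(\frac{|w|^2}{|v|^2}\Big).
\]
Since $\beta<1$, the integral of the modulus of the left side against $|v|^{\beta-1}$ over this region is $O(|w|^{1+\beta})$. Since $\beta>0$, the same is true over $|v|<2|w|$, by scaling. Thus \eqref{expansion} holds with $a=a'-\pi^{-1}\int_{B_{16}}v_2|v|^{-2}Jf\,dv$.

\medskip

\noindent\textbf{Second step: rescaling.} Take $\mathcal U=\{1/2<|y|<2\}$ and $K=\{3/4\le|y|\le1\}$. For $0<\lambda\le4$ set $\phi(y)=\lambda^{-1-\beta}\widetilde\Psi(\lambda y)$. Then $|\phi|\lesssim1$ and
\[
\Delta\phi=F(y)=|y|^{\beta-1}f(\lambda y).
\]
Each assumption on $f$ in Proposition~\ref{prop:U} implies, up to a constant, the corresponding assumption on $F$ in Lemma~\ref{lem:flat}. In (iv) we may take $\kappa=(\lambda/4)^s$. By \eqref{U}, for $w=\lambda y$,
\[
q=\lambda^\beta|y|^{1-\beta}Q,\qquad U=(-a,0)+\lambda^\beta\big(-\pa_2\phi+A|y|^{1-\beta}Q,\ \beta|y|^{1-\beta}Q\big).
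\]

Choosing $\lambda=|w|$ gives all the bounds on $|U|$ and $|q|$. Here and below we use that $\lambda^\beta h(t/\lambda^\beta)\lesssim h(t)$ for $t\lesssim\lambda^\beta$. This choice also gives $|U(w)+(a,0)|\lesssim|w|^\beta$.

For a pair of points, choose $\lambda=\max(|w|,|w'|)$. If $|[w]|\ge\lambda/4$, then $|[U]|\lesssim\lambda^\beta\lesssim d$, and there is nothing more to prove. Otherwise $y,y'\in K$, and Lemma~\ref{lem:chart} gives
\[
d\approx\lambda^\beta d_0,\qquad|[U]|\lesssim\lambda^\beta\big(|[y]|+|[W]|\big).
\]
Parts (i) and (ii) follow from Lemma~\ref{lem:flat}(i) and (ii), on bounding $|[Q]|$ by $|Q|+|Q'|$. Parts (iii) and (v) follow directly from Lemma~\ref{lem:flat}(iii) and (v).

For (iv), put $\bar\eta=\max(\eta,\eta')$. The lemma gives $|[U]|\lesssim d+\bar\eta^\beta(|[w]|+\bar\eta)^s$. Since $s<1-\beta$, we have $\beta+s\ge\beta/(1-s)$. Young's inequality then yields
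\begin{equation}\label{young}
\bar\eta^\beta(|[w]|+\bar\eta)^s\lesssim|[w]|+\bar\eta^{\beta/(1-s)}+\bar\eta^{\beta+s}\lesssim d+\bar\eta^{\beta/(1-s)} .
\end{equation}
This completes the proof of Proposition~\ref{prop:U}.\qed

\end{document}
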